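\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Monochromatic sums and products of several infinite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $k\geq3$ and every finite colouring of $\N$ there are infinite sets $B_1,\dots,B_k$ such that one colour class contains the whole product set $B_1\cdots B_k$ and every sum $b_1+\dots+b_k$ whose largest term is not $b_1$ or $b_2$. For uniformly recurrent colourings we obtain the whole sumset as well. These results have no density version: there are sets of natural density arbitrarily close to $1$ that contain no product of two infinite sets, nor the image of infinite sets under any nonlinear polynomial. This answers a question of Ku\'s in the negative.
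\end{abstract}

\maketitle

\section{Introduction}

In \cite{ZZ}, Zhang and Zhuge proved the following theorem, answering a question that goes back to Erd\H{o}s \cite{Erd} and was raised again by Kra, Moreira, Richter and Robertson \cite[Question 8.4]{KMRR1}.

\begin{theorem}[{\cite[Theorem 1.2]{ZZ}}]\label{thm:ZZ}
For every finite colouring of $\N$ there are infinite sets $B,C\subset\N$ such that $(B+C)\cup BC$ is monochromatic.
\end{theorem}

By a colouring of Hindman \cite{Hin}, one cannot take $B=C$, even if the diagonal is omitted. For sums alone, the passage from two infinite sets to any number of them was made in \cite{KMRR1}, and it is natural to ask for the same in Theorem \ref{thm:ZZ}. The closest result with more than two factors is due to Ku\'s \cite[Theorem 1.5]{Kus}, extending work of Bowen (see \cite[Section 1.1]{Kus}). It gives a monochromatic set $(X_1+\dots+X_m)\cup X_1Y_2\cdots Y_\ell$ when $\ell=2$ or $\ell<m$, where the $X_i$ are infinite and the $Y_i\subset X_i$ are finite of any prescribed size. Only one factor of this product is infinite. In our first main result all the factors are infinite.

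\begin{theorem}\label{thm:main}
Let $k\geq3$. For every finite colouring of $\N$ there are a colour class $A$ and infinite sets $B_1,\dots,B_k\subset\N$ such that
\begin{enumerate}[(i)]
\item $B_1B_2\cdots B_k\subset A$;
\item $b_1+\dots+b_k\in A$ whenever $b_i\in B_i$ for all $i$ and $\max(b_1,b_2)<\max(b_3,\dots,b_k)$;
\item $B_3\cup\dots\cup B_k\subset A$.
\end{enumerate}
\end{theorem}

If we keep finitely many elements of $B_1$ and $B_2$ and discard the small elements of $B_3$, the condition in (ii) is always met. We get the following.

\begin{corollary}\label{cor:finite}
Let $k\geq3$ and $r\in\N$. For every finite colouring of $\N$ there are sets $B_1,B_2$ of size $r$ and infinite sets $B_3,\dots,B_k$ such that $(B_1+\dots+B_k)\cup B_1\cdots B_k$ is monochromatic.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} falls short of the full analogue of Theorem \ref{thm:ZZ}. It says nothing about the sums whose largest term comes from $B_1$ or $B_2$, and for arbitrary colourings we do not know how to include them. See Section \ref{sec:questions}.
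\end{remark}

We can include these sums for a large class of colourings. A sequence over a finite alphabet is \emph{uniformly recurrent} if every word that occurs in it occurs with bounded gaps. Sturmian sequences, Toeplitz sequences and fixed points of primitive substitutions are examples.

\begin{theorem}\label{thm:minimal}
Let $k\geq2$. For every uniformly recurrent finite colouring of $\N$ there are infinite sets $B_1,\dots,B_k\subset\N$ such that $(B_1+\dots+B_k)\cup B_1\cdots B_k$ is monochromatic.
\end{theorem}

We next turn to density. Li and Su \cite[Theorem 14.9]{LS} and Andreevski (see \cite[Proposition 1.3]{Kus}) found sets of positive logarithmic density that cannot contain a shifted sumset $B+C+t$ together with the product set $BC$. This led Ku\'s to ask about a pattern of the same shape as in Theorem \ref{thm:main}, with all the products but only some of the sums \cite[Question 1.4]{Kus}. Does every set $A$ of positive upper logarithmic density admit increasing sequences $(x_i)$ and $(y_j)$ with
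\[
x_i+y_j-1\in A\quad(j<i)\qquad\text{and}\qquad x_iy_j\in A\quad(i,j\geq1)?
\]
The answer is no, and the products alone are responsible.

\begin{theorem}\label{thm:density}
For every $\varepsilon>0$ there is a set $A\subset\N$ of natural density greater than $1-\varepsilon$ with the following property. If $P\in\Z[x_1,\dots,x_k]$ has degree at least $2$ and $B_1,\dots,B_k\subset\N$ are infinite, then $P(B_1,\dots,B_k)\not\subset A$. In particular, $A$ contains no set $BC+t$ with $B$ and $C$ infinite.
\end{theorem}

\begin{remark}
Theorem \ref{thm:density} is optimal in two ways. If $A$ has density $1$, then so does $\bigcap_{n\in F}A/n$ for every finite $F\subset\N$, and a greedy choice gives infinite sets with $BC\subset A$. Also, if $P$ is linear with positive coefficients $a_i$, then every set of positive density contains a shift of some $P(B_1,\dots,B_k)$ with all $B_i$ infinite. This follows from \cite[Theorem 1.1]{KMRR1} by restricting the $i$-th summand to a residue class modulo $a_i$.
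\end{remark}

Our proofs of Theorems \ref{thm:main} and \ref{thm:minimal} use topological dynamics. The sets $B_i$ are dilates, by weights $u_i$, of disjoint subsequences of one sequence $(x_n)$. Their product set then depends on the weights only through $u_1\cdots u_k$, and Ramsey's theorem makes it monochromatic, though in a colour we cannot predict. So we prepare for every colour that may occur. We find several tuples of weights, all with the same product, and a single sequence whose weighted sums take a different prescribed colour for each tuple. This reduction is carried out in Section \ref{sec:reduction}. The result on weighted sums that it requires, Theorem \ref{thm:weighted}, is proved in Sections \ref{sec:setup} and \ref{sec:proof}. Theorem \ref{thm:density} is elementary and is proved in Section \ref{sec:density}.

The inductive construction behind Theorem \ref{thm:weighted} is a topological form of the one attached to Erd\H{o}s progressions in \cite{KMRR2,KMRR3}. Sums with unequal weights, taken in a fixed order, were found in dense sets by Kousek \cite{Kou}, who followed orbits at different speeds as we do, and more generally by Hern\'andez \cite{Her}. The use of piecewise syndetic sets in sum-product problems is due to Moreira \cite{Mor}. The one deep input is a structure theorem for return times of Glasscock, Koutsogiannis, Le, Moreira, Pavlov and Richter \cite{GKLMPR}, which rests on work of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY}.

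\section{Reduction to weighted sumsets}\label{sec:reduction}

\subsection{The dynamical theorem}

We first introduce a topology on $\Z$ and a notion of size for its subsets.

Let $G$ be a connected, simply connected nilpotent Lie group with a cocompact lattice $\Gamma$. Let $a\in G$ and $x\in G/\Gamma$, and let $U\subset G/\Gamma$ be open. The sets $\{n\in\Z\colon a^nx\in U\}$ obtained in this way are closed under finite intersections, and form a base for the \emph{nil topology} on $\Z$. Openness, closure, interior and density of subsets of $\Z$ always refer to this topology in Sections \ref{sec:reduction}--\ref{sec:proof}.

A set is \emph{syndetic} if it has bounded gaps. It is \emph{piecewise syndetic} if its gaps are bounded by a fixed constant on arbitrarily long intervals. A finite family $S_1,\dots,S_J\subset\Z$ is \emph{uniformly recurrent} if the sequence $n\mapsto(1_{S_1}(n),\dots,1_{S_J}(n))$ is. In that case every Boolean combination of translates of the $S_j$ is a uniformly recurrent set.

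\begin{lemma}\label{lem:top}
Let $u,m\in\Z$.
\begin{enumerate}[(i)]
\item The map $n\mapsto un+m$ is continuous. If $u\geq1$, it is open.
\item If $u\geq1$, $S$ is uniformly recurrent and $V$ is open, then $\{n\in V\colon un+m\in S\}$ is empty or syndetic. In particular, nonempty open sets are syndetic.
\end{enumerate}
\end{lemma}

Fix a minimal left ideal $L$ of $(\beta\N,+)$ and an idempotent $e\in L$; see \cite{HS} for background. We regard ultrafilters on $\N$ as ultrafilters on $\Z$. Call $S\subset\Z$ \emph{large} if it belongs to some ultrafilter in $L$, and \emph{small} otherwise. Put
\[
S^*=\{m\in\Z\colon S-m\in e\}\qquad\text{and}\qquad\tau(S)=\Int\overline{S^*}.
\]

\begin{lemma}\label{lem:large}
The following hold.
\begin{enumerate}[(i)]
\item Subsets, translates and finite unions of small sets are small. Syndetic sets are large, and large sets are piecewise syndetic.
\item The map $S\mapsto S^*$ commutes with Boolean operations and translations. The set $S\triangle S^*$ is small, and every finite family $S_1^*,\dots,S_J^*$ is uniformly recurrent.
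\item If $S$ is large, then $\tau(S)\neq\varnothing$. An open set $V$ is contained in $\tau(S)$ if and only if $S\cap V'$ is large for every nonempty open $V'\subset V$.
\end{enumerate}
\end{lemma}

We postpone the proofs of these lemmas to Section \ref{sec:setup}. Note that by (iii) the set $S\cap\tau(S)$ is dense in $\tau(S)$.

To treat many weighted sums at once, we record the partial sums of the weights in a graph.

\begin{definition}
A \emph{weight graph} is a finite directed graph whose vertices are positive integers and whose edges $\sigma\to\sigma'$ satisfy $\sigma<\sigma'$. It is \emph{nonresonant} if distinct edges have distinct quotients $\sigma'/\sigma$. A \emph{sink} is a vertex with no outgoing edge.
\end{definition}

Our main dynamical result is the following.

\begin{theorem}\label{thm:weighted}
Consider a nonresonant weight graph, and a uniformly recurrent family $(A_\sigma)$ of subsets of $\Z$ indexed by its sinks. Let $O\subset\N$ be large, and suppose that some $s\in\tau(O)$ satisfies
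\begin{equation}\label{eq:position}
\sigma s\in\Int\overline{A_\sigma}\qquad\text{for every sink }\sigma.
\end{equation}
Then there is an increasing sequence $(x_i)$ in $O$ such that
\begin{equation}\label{eq:path}
\sigma_1x_{i_1}+(\sigma_2-\sigma_1)x_{i_2}+\dots+(\sigma_j-\sigma_{j-1})x_{i_j}\in A_{\sigma_j}
\end{equation}
whenever $j\geq2$, $\sigma_1\to\dots\to\sigma_j$ is a path ending in a sink, and $i_1>\dots>i_j$. Given countably many small sets, the sequence can be chosen so that each of them contains only finitely many of its terms.
\end{theorem}

The conclusion is inherited by subsequences. The rest of this section deduces the two colouring theorems from it.

\subsection{The colour of the products}

Fix a finite colouring $\chi$ of $\N$. Consider triples consisting of a large set $O\subset\N$, a set $C$ of colours, and numbers $g_c\in\N$ for $c\in C$, such that
\begin{equation}\label{eq:O}
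\chi(g_cx)=c\qquad\text{for all }x\in O\text{ and }c\in C.
\end{equation}
Some colour class is large, so there is such a triple with $|C|=1$. Fix one with $|C|$ maximal. The numbers $g_c$ are distinct, and for every $g\in\N$ the set
\[
Z_g=\{x\in O\colon\chi(gx)\notin C\}
\]
is small. Indeed, otherwise $\chi(gx)$ would be constant on a large subset of $Z_g$, and we could enlarge $C$.

\begin{lemma}\label{lem:ramsey}
Let $n,k\in\N$, and let $(x_i)$ be an increasing sequence in $O$ with only finitely many terms in each $Z_g$. Then there are $c\in C$ and a subsequence along which $\chi(nx_{i_1}\cdots x_{i_k})=c$ for all distinct $i_1,\dots,i_k$.
\end{lemma}

\begin{proof}
By Ramsey's theorem we may assume that all these products have one colour $c$. Put $g=nx_1\cdots x_{k-1}$. Some $x_i$ with $i\geq k$ lies outside $Z_g$, so $c=\chi(gx_i)\in C$.
\end{proof}

We also fix $s\in O\cap\tau(O)$ and put
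\[
V=\{t\in\Z\colon ts\in\tau(O)\}.
\]
This is an open neighbourhood of $1$.

\subsection{Arbitrary colourings}

\begin{proof}[Proof that Theorem \ref{thm:weighted} implies Theorem \ref{thm:main}]
For $c\in C$ let $h_c=\prod_{c'\in C\setminus\{c\}}g_{c'}^k$. The numbers $h_c$ are distinct, and $g_c^kh_c$ does not depend on $c$. For the colour $c$ we will use the weights $v,h_cw,1,\dots,1$, with $v$ and $w$ to be chosen.

At first treat $v$ and $w$ as indeterminates. Form the graph with vertices
\[
j+\epsilon v+\delta h_cw\qquad(1\leq j\leq k-2,\ \ \epsilon,\delta\in\{0,1\},\ \ c\in C),
\]
in which an edge raises one of $j,\epsilon,\delta$ by $1$. Its sinks are the vertices $\sigma_c=k-2+v+h_cw$.

We claim that distinct edges have distinct quotients as rational functions of $v$ and $w$. Suppose that the edges $\sigma\to\sigma+d$ and $\tilde\sigma\to\tilde\sigma+\tilde d$ have the same quotient, so that $d\tilde\sigma=\tilde d\sigma$. Both $\sigma$ and $\tilde\sigma$ have nonzero constant terms, say $j$ and $\tilde j$, and comparing the terms of lowest degree gives $d\tilde j=\tilde dj$. If $d\neq\tilde d$, this forces $d=h_cw$ and $\tilde d=h_{c'}w$ with $c\neq c'$, and then $(g_{c'}/g_c)^k=j/\tilde j$. That is impossible, since the left side, in lowest terms, has numerator or denominator at least $2^k$. So $d=\tilde d$ and $\sigma=\tilde\sigma$, which proves the claim.

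Hence there is a nonzero polynomial $R$ such that substituting any $v,w\in\N$ with $R(v,w)\neq0$ keeps the vertices distinct and gives a nonresonant weight graph. Since $V$ is syndetic, we can choose $v\in\N$ with $k-2+v\in V$ and $R(v,\cdot)\not\equiv0$. The set of $w$ such that $\sigma_c\in V$ for all $c\in C$ is open and contains $0$, so it is syndetic. Choose $w\in\N$ in this set with $R(v,w)\neq0$.

Now $\sigma_cs\in\tau(O)=\Int\overline{O^*}$ for every $c\in C$. We may therefore apply Theorem \ref{thm:weighted}, with $A_\sigma=O^*$ at every sink, and with the small sets $Z_g$ and $(O\triangle O^*)-m$ for $g,m\in\N$. Let $M$ be the largest of the numbers $v$ and $h_cw$. After passing to a subsequence, the resulting sequence satisfies
\begin{equation}\label{eq:sparse}
x_i>Mx_{i-1}\qquad\text{and}\qquad x_i+m\notin O\triangle O^*\quad\text{for }1\leq m\leq kMx_{i-1}
\end{equation}
for all $i\geq2$. These properties persist in further subsequences.

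The number $n=vw\,g_c^kh_c$ is the same for all $c\in C$. By Lemma \ref{lem:ramsey} we may assume that there is $c\in C$ such that every product of $n$ with $k$ distinct terms has colour $c$. Split the sequence into disjoint infinite sets $X_1,\dots,X_k$, and put
\[
B_1=g_cvX_1,\qquad B_2=g_ch_cwX_2,\qquad B_i=g_cX_i\quad(3\leq i\leq k).
\]
Let $A$ be the class of the colour $c$. Then $B_1\cdots B_k=nX_1\cdots X_k\subset A$, which is (i), and (iii) follows from \eqref{eq:O}.

For (ii), write
\[
b_1+\dots+b_k=g_cy,\qquad y=vy_1+h_cwy_2+y_3+\dots+y_k,\qquad y_i\in X_i.
\]
By the first part of \eqref{eq:sparse} and the hypothesis of (ii), the largest of the $y_i$ is one of $y_3,\dots,y_k$, and so has weight $1$. List the $y_i$ in decreasing order. The partial sums of their weights form a path from $1$ to $\sigma_c$, so $y\in O^*$ by \eqref{eq:path}. The second part of \eqref{eq:sparse} then gives $y\in O$. Thus $g_cy\in A$ by \eqref{eq:O}.
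\end{proof}

\subsection{Uniformly recurrent colourings}

In the last proof we passed from $O^*$ to $O$, and this was possible only when the largest term had weight $1$. For a uniformly recurrent colouring we can aim at the colour classes directly.

\begin{proof}[Proof that Theorem \ref{thm:weighted} implies Theorem \ref{thm:minimal}]
Extend $\chi$ to a uniformly recurrent colouring of $\Z$, by taking a preimage in the natural extension of its orbit closure. Let $A_c\subset\Z$ be the colour classes. For $c\in C$, the set $g_c\tau(O)$ is open by Lemma \ref{lem:top}, and its dense subset $g_c(O\cap\tau(O))$ lies in $A_c$. Therefore
\begin{equation}\label{eq:interior}
g_c\tau(O)\subset\Int\overline{A_c}.
\end{equation}

Choose distinct integers $e_1,\dots,e_k$ with $e_1=0$, with sum $k$, and with none equal to $1$. For example, take $e_j=1-j$ for $j<k$ and let $e_k$ be determined by the sum. Put $g=\prod_{c\in C}g_c$ and
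\[
h_{c,j}=g^{|e_j|}g_c^{-e_j}\in\N,\qquad u_{c,j}=g_ch_{c,j}t_j,
\]
where $t_1,\dots,t_k$ are indeterminates. Then $h_{c,1}=1$, and $n=\prod_ju_{c,j}$ does not depend on $c$. Form the graph with vertices
\[
\sigma_{c,I}=\sum_{j\in I}u_{c,j}\qquad(c\in C,\ \ \varnothing\neq I\subset\{1,\dots,k\}),
\]
and with edges $\sigma_{c,I}\to\sigma_{c,I\cup\{i\}}$ for $i\notin I$.

The vertices are distinct linear forms, because the coefficient $g^{|e_j|}g_c^{1-e_j}$ of $t_j$ determines $c$. The quotient of an edge is $1+u_{c,i}/\sigma_{c,I}$. As a rational function it determines $i$ and $I$. It also determines $h_{c,i}/h_{c,j}$ for $j\in I$, and hence $c$, since $e_i\neq e_j$. So there is a nonzero polynomial $R$ such that every substitution $t\in\N^k$ with $R(t)\neq0$ keeps the vertices distinct and gives a nonresonant weight graph.

Choose $t_1,\dots,t_k\in\N$ in turn, so that at step $l$ we have
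\[
\sum_{j\leq l}h_{c,j}t_j\in V\qquad\text{for all }c\in C,
\]
and $R$ remains nonzero as a polynomial in the remaining variables. For $l=1$ the displayed condition says $t_1\in V$. For $l\geq2$ it defines an open set of $t_l$ containing $0$. So there are infinitely many choices at each step, of which only finitely many are excluded by $R$.

The sinks are the vertices $\sigma_c=\sum_ju_{c,j}$, and $\sigma_cs\in g_c\tau(O)$. By \eqref{eq:interior}, Theorem \ref{thm:weighted} applies with the set $A_c$ at the sink $\sigma_c$, and with the small sets $Z_g$, $g\in\N$. Every ordering of the weights $u_{c,1},\dots,u_{c,k}$ gives a path to $\sigma_c$. Hence
\[
u_{c,1}x_{i_1}+\dots+u_{c,k}x_{i_k}\in A_c
\]
for all $c\in C$ and all distinct $i_1,\dots,i_k$. Pass to the subsequence and the colour $c\in C$ given by Lemma \ref{lem:ramsey}, and split that subsequence into disjoint infinite sets $X_1,\dots,X_k$. The sets $B_j=u_{c,j}X_j$ have their sumset and their product set in $A_c$.
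\end{proof}

\section{The topological setup}\label{sec:setup}

\subsection{The nil topology and large sets}

Throughout, $T$ denotes the shift on two-sided sequences.

\begin{proof}[Proof of Lemma \ref{lem:top}]
(i) Continuity follows from $a^{un+m}x=(a^u)^n(a^mx)$. In particular, translations are homeomorphisms. Let $u\geq1$, and let $V=\{n\colon a^nx\in U\}$ be a basic open set. The group $G$ is connected and nilpotent, so $a=\alpha^u$ for some $\alpha\in G$. Then
\[
uV=u\Z\cap\{n\colon\alpha^nx\in U\}.
\]
The set $u\Z$ is open, as the rotation of the circle by $1/u$ shows. Hence $uV$ is open.

(ii) We may assume that $V=\{n\colon a^nx\in U\}$ is basic. The point $T^m1_S$ is uniformly recurrent for $T$, and hence for $T^u$. Nilsystems are distal, so the pair $(T^m1_S,x)$ is uniformly recurrent for $T^u\times a$ by \cite[Theorem 9.11]{Fur}. The set in question is the set of times at which this pair visits an open set, so it is empty or syndetic.
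\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
(i) The set $1+L$ is a left ideal contained in $L$, so $1+L=L$. Thus largeness is translation invariant. The statements on subsets and unions hold because the elements of $L$ are ultrafilters. Finitely many translates of a syndetic set cover $\Z$, so such a set is large. Large sets are piecewise syndetic by \cite[Theorem 4.40]{HS}.

(ii) The first statement holds because $e$ is an ultrafilter. For $q\in L$ we have $q+e=q$, and by definition $S\in q+e$ if and only if $S^*\in q$. So $S\triangle S^*$ is small. The sequence $(1_{S_1^*},\dots,1_{S_J^*})$ is the limit of $T^n(1_{S_1},\dots,1_{S_J})$ along $e$. It is uniformly recurrent because $e$ lies in a minimal left ideal \cite[Theorem 19.23]{HS}.

(iii) If $S$ is large, then $S^*$ is nonempty and uniformly recurrent, hence syndetic. So finitely many translates of the closed set $\overline{S^*}$ cover $\Z$, and it must have nonempty interior. For an open set $V'$, Lemma \ref{lem:top}(ii) shows that $S^*\cap V'$ is empty or syndetic. By (i) and (ii), it follows that $S\cap V'$ is large if and only if $S^*\cap V'\neq\varnothing$. This gives the second statement.
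\end{proof}

\subsection{Multiple returns}

A minimal system $(Y,T)$, with $Y$ compact metric and $T$ a homeomorphism, has a maximal factor $\pi\colon Y\to Y_\infty$ that is an inverse limit of nilsystems. It is called the maximal infinite-step pronilfactor. We use the linear case of the structure theorem from \cite{GKLMPR}.

\begin{theorem}[{\cite[Theorem A]{GKLMPR}}]\label{thm:structure}
In this setting, let $U_0,\dots,U_J\subset Y$ be nonempty open sets, and let $c_0,\dots,c_J$ be distinct integers. Then the set of $d\in\Z$ for which
\[
\bigcap_{j=0}^JT^{-c_jd}\big(\Int\pi(U_j)\big)\neq\varnothing\qquad\text{and}\qquad\bigcap_{j=0}^JT^{-c_jd}U_j=\varnothing
\]
is not piecewise syndetic.
\end{theorem}

We need this in the following form, in which the step of the configuration is drawn from a prescribed large set.

\begin{proposition}\label{prop:returns}
Let $N,S_0,\dots,S_J\subset\Z$, and let $\rho_0,\dots,\rho_J$ be distinct rational numbers. Suppose that $m\in\tau(N)\cap\tau(S_0)\cap\dots\cap\tau(S_J)$. Then there is a large set of $b\in N$ such that all the numbers $\rho_j(b-m)$ are integers and
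\[
\bigcap_{j=0}^J\big(S_j-\rho_j(b-m)\big)\quad\text{is large.}
\]
\end{proposition}

\begin{proof}
Choose $D\in\N$ such that all $c_j=D\rho_j$ are integers. Let $Y$ be the orbit closure of $y=(1_{S_0^*},\dots,1_{S_J^*})$, which is minimal by Lemma \ref{lem:large}(ii). Let $U_j\subset Y$ be the clopen cylinder for which $T^ny\in U_j$ if and only if $n\in S_j^*$.

Define $\phi\colon\Z\to Y_\infty$ by $\phi(n)=\pi(T^ny)$. Every orbit in a nilsystem can be realised inside a nilmanifold of a connected, simply connected group \cite[Section 1.11]{Lei}. Since $Y_\infty$ is an inverse limit of nilsystems, $\phi$ is therefore continuous. The set $\pi(U_j)$ is closed, so $\phi(\overline{S_j^*})\subset\pi(U_j)$. Thus $\phi$ maps the nonempty open set $V_0=\bigcap_j\tau(S_j)$ into every $\pi(U_j)$.

Let $F$ be the union of the boundaries of the sets $\pi(U_j)$. It is closed and nowhere dense in $Y_\infty$. Suppose that $\phi(V_0)\subset F$. As $V_0$ is syndetic, finitely many translates of $F$ would then contain the dense set $\phi(\Z)$, and so cover $Y_\infty$. This is impossible. Hence there is $m'\in V_0$ with $\phi(m')\in\Int\pi(U_j)$ for all $j$, and
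\[
W=\{d\in\Z\colon\phi(m'+c_jd)\in\Int\pi(U_j)\text{ for all }j\}
\]
is an open neighbourhood of $0$.

By Theorem \ref{thm:structure}, there is a set $E$, not piecewise syndetic, such that $\bigcap_jT^{-c_jd}U_j\neq\varnothing$ for all $d\in W\setminus E$. This open set meets the orbit of $y$, so
\[
\Big(\bigcap_j(S_j-c_jd)\Big)^*=\bigcap_j(S_j^*-c_jd)
\]
is nonempty. Being uniformly recurrent, it is syndetic. By Lemma \ref{lem:large}, the set $\bigcap_j(S_j-c_jd)$ is large.

Every $b=m+Dd$ with $d\in W\setminus E$ therefore has the required property. The set $m+DW$ is an open neighbourhood of $m\in\tau(N)$, so its intersection with $N$ is large. The set $m+DE$ is not piecewise syndetic, so it is small. The proposition follows.
\end{proof}

\section{Proof of the dynamical theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $Y_1,Y_2,\dots$ be the given small sets. Along with the sequence $(x_i)$, we define a set $A_\sigma^i\subset\Z$ for every vertex $\sigma$ and every $i\geq0$. At a sink we put $A_\sigma^i=A_\sigma$ for all $i$. At any other vertex we put $A_\sigma^0=\Z$ and
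\begin{equation}\label{eq:recursion}
A_\sigma^{i}=A_\sigma^{i-1}\cap\bigcap_{\sigma\to\sigma'}\big(A_{\sigma'}^{i-1}-(\sigma'-\sigma)x_{i}\big).
\end{equation}
These sets decrease with $i$. They are intersections of translates of the sets $A_\sigma$, so they are uniformly recurrent. Let
\[
V_0=\{n\in\Z\colon\sigma n\in\Int\overline{A_\sigma}\text{ for every sink }\sigma\}
\]
and
\[
N_i=\{n\in O\cap V_0\colon\sigma n\in A_\sigma^i\text{ for every vertex }\sigma\text{ that is not a sink}\}.
\]
We will choose $x_{i+1}\in N_i$ in such a way that every $N_i$ is large. By \eqref{eq:position}, $V_0$ is an open neighbourhood of $s\in\tau(O)$. So $N_0=O\cap V_0$ is large.

Suppose that $x_1,\dots,x_i$ have been chosen and that $N_i$ is large. Pick $m\in N_i\cap\tau(N_i)$. We claim that
\begin{equation}\label{eq:allvertices}
\sigma m\in\Int\overline{A_\sigma^i}\qquad\text{for every vertex }\sigma.
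\end{equation}
For a sink this holds because $m\in V_0$. For any other vertex, $\sigma\tau(N_i)$ is an open neighbourhood of $\sigma m$, and its dense subset $\sigma(N_i\cap\tau(N_i))$ is contained in $A_\sigma^i$. This proves the claim.

For an edge $f=(\sigma\to\sigma')$, put
\[
\psi_f(n)=\sigma n+(\sigma'-\sigma)m,\qquad S_f=\psi_f^{-1}(A_{\sigma'}^i),\qquad\rho_f=\frac{\sigma'}{\sigma}-1.
\]
Since $\psi_f(m)=\sigma'm$, the open set $V_f=\psi_f^{-1}\big(\Int\overline{A_{\sigma'}^i}\big)$ contains $m$ by \eqref{eq:allvertices}. Let $V'\subset V_f$ be nonempty and open. Then $\psi_f(V')$ is an open subset of $\overline{A_{\sigma'}^i}$, so it meets $A_{\sigma'}^i$. Thus $S_f\cap V'$ is nonempty, and it is syndetic by Lemma \ref{lem:top}(ii). By Lemma \ref{lem:large}(iii) we conclude that $m\in\tau(S_f)$.

The numbers $\rho_f$ are positive, and they are distinct because the graph is nonresonant. Apply Proposition \ref{prop:returns} with $N=S_0=N_i$ and $\rho_0=0$, and with the remaining sets and coefficients given by the $S_f$ and $\rho_f$. We obtain a large set of $b\in N_i$ for which
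\begin{equation}\label{eq:next}
N_i\cap\bigcap_f\big(S_f-\rho_f(b-m)\big)
\end{equation}
is large. Choose such a $b$ that exceeds all the earlier terms and lies outside $Y_1\cup\dots\cup Y_{i+1}$, and put $x_{i+1}=b$. Since
\[
\psi_f\big(n+\rho_f(b-m)\big)=\sigma n+(\sigma'-\sigma)b,
\]
the set \eqref{eq:next} is exactly $N_{i+1}$. This completes the induction.

It remains to check \eqref{eq:path}. Let $\sigma_1\to\dots\to\sigma_j$ be a path ending in a sink, with $j\geq2$, and let $i_1>\dots>i_j$. Write $z_l$ for the sum of the first $l$ terms in \eqref{eq:path}. As $x_{i_1}\in N_{i_1-1}$, we have $z_1\in A_{\sigma_1}^{i_1-1}$. If $l<j$ and $z_l\in A_{\sigma_l}^{i_l-1}$, then $z_l\in A_{\sigma_l}^{i_{l+1}}$, and \eqref{eq:recursion} gives $z_{l+1}\in A_{\sigma_{l+1}}^{i_{l+1}-1}$. Hence $z_j\in A_{\sigma_j}$.
\end{proof}

\section{An example for density}\label{sec:density}

By the theorem of Hardy and Ramanujan, a typical integer has a predictable number of prime factors. We use a local form of this fact, with Tur\'an's variance argument. If $BC$ consists of typical integers, then the large elements of $B$ and of $C$ must each have the typical number of prime factors in some range. Their products then have too many. We write $d(\cdot)$ for natural density.

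\begin{lemma}\label{lem:diagonal}
Let $\Pi_1,\Pi_2,\ldots\subset\N$ be sets, each of which is periodic or has density zero, with $\sum_jd(\Pi_j)<\varepsilon$. Then there is a set $A\subset\N$ with $d(A)>1-\varepsilon$ that meets each $\Pi_j$ in a finite set.
\end{lemma}

\begin{proof}
Choose $\eta_j>d(\Pi_j)$ with $\sum_j\eta_j<\varepsilon$. Remove finitely many elements from $\Pi_j$ to get a set $\Pi_j'$ with $|\Pi_j'\cap[1,N]|\leq\eta_jN$ for all $N$. Each finite union $\bigcup_{j\leq J}\Pi_j'$ has a natural density, and $\bigcup_{j>J}\Pi_j'$ has upper density at most $\sum_{j>J}\eta_j$. So $\bigcup_j\Pi_j'$ has a natural density, which is less than $\varepsilon$. Let $A$ be its complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
For a finite nonempty set $I$ of primes and $n\in\Z$, put
\[
E_I=\sum_{p\in I}\frac1p,\qquad\omega_I(n)=|\{p\in I\colon p\mid n\}|,\qquad\omega_I'(n)=|\{p\in I\colon p^2\mid n\}|.
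\]
Call $n$ \emph{$I$-regular} if $|\omega_I(n)-E_I|\leq E_I/4$ and $\omega_I'(n)<E_I/4$. This condition is periodic modulo $\prod_{p\in I}p^2$. Over a period, $\omega_I$ has mean $E_I$ and variance at most $E_I$, while $\omega_I'$ has mean less than $1$. By the inequalities of Chebyshev and Markov, the integers that are not $I$-regular have density at most $20/E_I$.

For each $(\alpha,t,m)\in\N\times\Z\times\N$, choose a finite set $I(\alpha,t,m)$ of primes greater than $\max(\alpha,m)$. Since the sum of the reciprocals of the primes diverges, we can arrange that
\[
\sum_{\alpha,t,m}\frac{20}{E_{I(\alpha,t,m)}}<\varepsilon.
\]
The set of $n\in\N$ for which $\alpha n+t$ is not $I(\alpha,t,m)$-regular is periodic. Its density is at most $20/E_{I(\alpha,t,m)}$, because no prime in $I(\alpha,t,m)$ divides $\alpha$. Apply Lemma \ref{lem:diagonal} to these sets, together with the sets $Q(\N)\cap\N$ for all $Q\in\Z[x]$ of degree at least $2$, which have density zero. Let $A$ be the resulting set.

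We first show that no set $\alpha A+t$, with $\alpha\in\N$ and $t\in\Z$, contains a product $BC$ of infinite sets $B,C\subset\N$. Suppose that one does. Fix $b_0\in B$ and $c_0\in C$, and let $I=I(\alpha,t,m)$ with $m=\max(b_0,c_0)$. All but finitely many elements of $\alpha A+t$ are $I$-regular, and no prime in $I$ divides $b_0c_0$. So for all sufficiently large $b\in B$ and $c\in C$ we have
\[
\omega_I(b)=\omega_I(bc_0)\geq\tfrac34E_I\qquad\text{and}\qquad\omega_I(c)=\omega_I(b_0c)\geq\tfrac34E_I.
\]
It follows that
\[
\omega_I(bc)+\omega_I'(bc)\geq\omega_I(b)+\omega_I(c)\geq\tfrac32E_I.
\]
Thus $bc$ is not $I$-regular, which is a contradiction when $b$ and $c$ are large.

Now suppose that $P(B_1,\dots,B_k)\subset A$, where $\deg P\geq2$ and the $B_i$ are infinite. Recall that a nonzero polynomial cannot vanish on a product of infinite sets.

If $P$ has degree at least $2$ in some variable $x_i$, fix the other variables in their sets so that the leading coefficient in $x_i$ is nonzero. We get $Q(B_i)\subset A$ for some $Q\in\Z[x]$ of degree at least $2$. This is impossible, since $A\cap Q(\N)$ is finite.

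Otherwise $P$ is multilinear, and we may assume that one of its monomials is divisible by $x_1x_2$. Fix the other variables so that $P$ becomes $\alpha x_1x_2+\beta x_1+\gamma x_2+\delta$ with $\alpha\neq0$. The values of $P$ lie in $\N$, so $\alpha>0$. With $t=\beta\gamma-\alpha\delta$ we have
\[
\alpha P+t=(\alpha x_1+\gamma)(\alpha x_2+\beta).
\]
Hence $\alpha A+t$ contains the product of the infinite sets $(\alpha B_1+\gamma)\cap\N$ and $(\alpha B_2+\beta)\cap\N$, which we have ruled out.
\end{proof}

\section{Remarks and questions}\label{sec:questions}

The main problem left open is whether the restriction in Theorem \ref{thm:main} is needed.

\begin{question}\label{q:full}
Let $k\geq3$. Does every finite colouring of $\N$ admit infinite sets $B_1,\dots,B_k$ such that $(B_1+\dots+B_k)\cup B_1\cdots B_k$ is monochromatic?
\end{question}

The two exceptional sets have different roles in our proof. The weight $v$ brings the total of the weights into the neighbourhood $V$ of $1$. The weight $h_cw$ makes the product of the weights independent of the colour $c$.

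The second role seems the harder one to dispense with. Consider a colouring according to the position of $\log n$ in $\mathbb R/\Z$. A sum with a dominant term $ux$ then has the colour of $ux$, away from the boundaries of the colour classes. Prescribing the colour of the sum for every choice of dominant term constrains every weight, and hence their product. One therefore cannot expect to prepare for all colours with a single value of $u_1\cdots u_k$. An answer to Question \ref{q:full} will probably need some control over the colour of the products, beyond what Lemma \ref{lem:ramsey} provides. The following would be a first step.

\begin{question}
Does Theorem \ref{thm:main} remain true if (ii) is required whenever $b_1<\max(b_2,\dots,b_k)$?
\end{question}

Finally, nonresonance enters the proof of Theorem \ref{thm:weighted} only through the requirement that the coefficients in Theorem \ref{thm:structure} be distinct.

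\begin{question}
Does Theorem \ref{thm:weighted} hold for every weight graph?
\end{question}

\end{document}
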